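\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Poincar\'e constant of heat kernels on non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct non-amenable Cayley graphs on which the distribution of the
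random walk at time $n$ satisfies a Poincar\'e inequality with a constant that
is \emph{polynomial} in $n$. We also give finitely presented non-amenable
groups on which this constant is at most $\exp (Cn^{1/3})$ for every
generating set. This disproves the exponential strengthening of the heat
kernel version of Benjamini's conjecture, proposed by Wang, Balasubramanian,
Han, Lake, Chen and Yang. The proofs erase a trajectory one step at a time and
spend the released time on a random loop that follows the endpoint.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated group. By a \emph{step law} on $G$ we mean a
symmetric probability measure $\mu$ whose support $S$ is finite and generates
$G$. Let $X_n=s_1\cdots s_n$ be the random walk with independent steps of law
$\mu$. The law $\mu_n$ of $X_n$ is the \emph{heat kernel} at time $n$. Its
\emph{Poincar\'e constant} $\Lambda_n=\Lambda_n(\mu)$ is the optimal constant in
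\begin{equation}\label{PI}
\Var f(X_n)\le \Lambda_n\,\cE_n(f),\qquad
\cE_n(f):=\E\,|f(X_n)-f(X_{n-1})|^2 ,
\end{equation}
where $f$ ranges over all real functions on $G$.

On $\Z^d$ one has $\Lambda_n=n$: the upper bound is the Efron--Stein
inequality, and linear functions give equality. On a non-abelian free group
with its standard generators, $\Lambda_n$ grows exponentially. Indeed, the
first letter of the reduced word $X_n$ changes only when the walk visits the
identity, which at time $n$ is exponentially unlikely. Thus a graph may have
excellent isoperimetry while its heat kernels have very narrow bottlenecks.

Benjamini conjectured that the balls of an infinite Cayley graph are never
uniform expanders (see \cite[Section 3]{BK}). Fr\k{a}czyk and van Limbeek
\cite{FvL} proved the analogous statement for heat kernels. Their theorem
gives no rate. Wang, Balasubramanian, Han, Lake, Chen and Yang \cite{W} were
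led to the question of the rate by the thermalization of constrained spin
chains. They proposed that on a non-amenable group the expansion of $\mu_n$ is
exponentially small in $n$, and proved this for hyperbolic groups. A natural
reason to expect such a result is Kesten's theorem \cite{K}: non-amenability
is equivalent to the exponential decay of the return probability, which was
the source of the bottleneck above.

We show that the expectation is false. Let $H$ be any finitely generated
group, for instance the free group $\mathbb F_2$. By Theorem \ref{main poly},
simple random walk on a suitable Cayley graph of the wreath product $H\wr\Z$
satisfies
\[
n\le \Lambda_n\le Cn^{14}.
\]
The exponent does not depend on $H$. The group $\mathbb F_2\wr\Z$ is not
finitely presented, whereas the models in \cite{W} come from finitely many
local relations. For this reason we prove a second result, Theorem
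\ref{main sub}, which gives a weaker bound but applies to all step laws on a
much larger class of groups. This class contains finitely presented
non-amenable groups for which
\[
\Lambda_n\le \exp (Cn^{1/3}).
\]

The conjecture and our results are stated precisely in the next section.
The two theorems are proved in Sections \ref{SecWreath} and \ref{SecCC}.

\smallskip
\noindent\textsc{Notation.} We write $e$ for the identity, $|g|$ for the word
length with respect to $S$, and $d(g,h)=|g^{-1}h|$. We put
$\kappa=\min_{s\in S}\mu(s)$. For a real random variable $Y$, we set
$\|Y\|=(\E Y^2)^{1/2}$. Positive constants $c,C$ may change from line to
line. They may depend on the group and on the step law, but never on $n$
or~$f$.

\section{Main results}

\subsection{Expansion of heat kernels}\label{SecExp}

In this subsection we assume that $\mu$ is \emph{lazy}, that is, $\mu(e)>0$.
Let $X_n'=X_{n-1}s_n'$, where $s_n'$ is a further independent step. The pair
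$(X_n,X_n')$ is exchangeable, so it defines a Markov chain on the support of
$\mu_n$ that is reversible with respect to $\mu_n$. We call it the
\emph{resampling chain}. When $\mu$ is uniform on $S$, a move of this chain
writes the current element as a uniformly chosen word of length $n$ and then
redraws the last letter. Its conductance is
\[
\Phi_n=\min_{0<\mu_n(A)\le 1/2}\frac{\Pb(X_n\in A,\ X_n'\notin A)}{\mu_n(A)} .
\]
The quantity studied in \cite{FvL} is the vertex expansion
\[
h_n=\min_{0<\mu_n(A)\le 1/2}\frac{\mu_n(\partial A)}{\mu_n(A)},
\qquad \partial A=AS\setminus A .
\]
It is proved there that $\inf_n h_n=0$ on every infinite group.

The general conjecture of \cite{W} predicts an exponentially small
conductance whenever every sector of a constrained dynamics has exponentially
small weight. For dynamics based on a group, the sectors are labelled by group
elements, their weights are given by $\mu_n$, and the hypothesis becomes
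non-amenability. The resulting statement, described in \cite{W} as a stronger
version of Benjamini's conjecture, is the subject of this paper.

\begin{conjecture}[\cite{W}]\label{conj}
Let $G$ be non-amenable and let $\mu$ be uniform on a finite symmetric
generating set containing $e$. Then $\Phi_n\le Ce^{-cn}$ for all $n$.
\end{conjecture}

Both notions of expansion are controlled by the Poincar\'e constant. Keeping
only the events $\{s_n=e\}$ and $\{s_n'=e\}$, we obtain
\begin{equation}\label{forms}
\tfrac12\,\E\,|f(X_n)-f(X_n')|^2\ge\mu(e)\,\cE_n(f).
\end{equation}
Moreover,
$\cE_n(1_A)\le\mu_n(\partial A)+\mu_{n-1}(\partial A)\le 2\mu(e)^{-1}\mu_n(\partial A)$.
Hence (\ref{PI}) with $f=1_A$ gives
\begin{equation}\label{cheeger}
\Phi_n\ge\frac{\mu(e)}{2\Lambda_n},\qquad h_n\ge\frac{\mu(e)}{4\Lambda_n}.
\end{equation}
In particular, Conjecture \ref{conj} would force $\Lambda_n$ to grow
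exponentially.

\subsection{Wreath products}

Let $H$ be a finitely generated group. The elements of $H\wr\Z$ are the pairs
$(\phi,b)$, where $b\in\Z$ and $\phi:\Z\to H$ has finite support. The product
is
\[
(\phi,b)(\phi',b')=\big(\phi\cdot\phi'(\cdot-b),\,b+b'\big).
\]
We call $\phi(x)$ the \emph{lamp} at $x$ and $b$ the position of the
\emph{head}. Put $t=(e,1)$ and identify $H$ with the lamps at $0$. Right
multiplication by $t^{\pm1}$ moves the head, and right multiplication by
$a\in H$ multiplies the lamp under the head by $a$.

Let $\eta$ be a lazy step law on $H$, with support $T$. The
\emph{switch-walk-switch} measure is
\begin{equation}\label{sws}
\mu=\eta*\tfrac12(\delta_t+\delta_{t^{-1}})*\eta .
\end{equation}
It is a step law with support $S=TtT\cup Tt^{-1}T$. If $\eta$ is uniform on
$T$, then $\mu$ is uniform on $S$.

\begin{theorem}[Polynomial Poincar\'e constant]\label{main poly}
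Let $H$ be any finitely generated group and let $\mu$ be the step law
{\rm(\ref{sws})} on $H\wr\Z$. Then, for all $n\ge1$,
\[
n\le\Lambda_n(\mu)\le Cn^{14}.
\]
The same bounds hold for $(1-\theta)\delta_e+\theta\mu$, for every
$0<\theta<1$.
\end{theorem}

\begin{corollary}\label{cor poly}
Let $H$ be non-amenable, and consider the uniform measure on $S\cup\{e\}$ in
$H\wr\Z$. Then $\max_g\mu_n(g)\le e^{-cn}$, while
\[
\Phi_n\ge cn^{-14},\qquad h_n\ge cn^{-14}.
\]
The total variation mixing time of the resampling chain is at most $Cn^{15}$.
\end{corollary}

\begin{proof}
The first claim is Kesten's theorem. The bounds on $\Phi_n$ and $h_n$ follow
from (\ref{cheeger}) and Theorem \ref{main poly}. Since $X_n$ and $X_n'$ are
conditionally independent and identically distributed given $X_{n-1}$, the
resampling chain has non-negative spectrum. Its spectral gap is at least
$cn^{-14}$ by (\ref{forms}), and each state has mass at least $\kappa^n$. The
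last claim follows from the standard spectral bound on the mixing time
\cite[Chapter 12]{LP}.
\end{proof}

\subsection{Groups with commuting conjugates}

Let $\pi:G\to Q$ be a surjective homomorphism with kernel $K$, and set
\[
K_r=\{g\in K:|g|\le r\}.
\]

\begin{definition}[CC]
We say that $K$ has \emph{commuting conjugates} in $G$, or satisfies (CC), if
for every $r$ there is $g\in G$ such that each element of $K_r$ commutes with
each element of $gK_rg^{-1}$. We denote by $\delta(r)$ the least length of
such a $g$.
\end{definition}

Displacement conditions of this type are familiar from the theory of bounded
cohomology, see for instance \cite{FL}. Neither (CC) nor the validity of a
bound $\delta(r)\le Cr$ depends on the generating set.

\begin{theorem}[Subexponential Poincar\'e constant]\label{main sub}
Assume that $K$ satisfies {\rm(CC)}, and let $\mu$ be any step law on $G$.
\begin{enumerate}
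\item[(a)] If $Q$ is amenable, then
$\limsup_{n\to\infty}\frac1n\log\Lambda_n\le0$.
\item[(b)] If $Q=\Z^d$ and $\delta(r)\le Cr$ for all $r\ge1$, then
$\Lambda_n\le\exp(Cn^{1/3})$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor fp}
Every finitely presented group embeds in a finitely presented group on which
every step law satisfies $\Lambda_n\le\exp(Cn^{1/3})$. In particular, there is
a finitely presented non-amenable group on which Conjecture {\rm\ref{conj}}
fails for every generating set.
\end{corollary}

The corollary follows from Example \ref{ExThompson} and (\ref{cheeger}).

\begin{remark}
We have not tried to optimize the exponent $14$. We do not know whether
$\Lambda_n$ can be polynomial on a finitely presented non-amenable group. Our
results do not decide Benjamini's original conjecture, which concerns balls
and uniform expansion.
\end{remark}

\subsection{Structure of the paper}

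Section \ref{SecExamples} contains examples for Theorem \ref{main sub}. In
Section \ref{SecPrelim} we bound the cost of one short move in the group. Both
theorems are proved by chaining such moves, which is a form of the canonical
path method \cite{DS,S}. The difficulty is that every intermediate element
must look like the endpoint of a walk of length nearly $n$, since simply
shortening the walk by $k$ steps may cost a factor exponential in $k$.

Section \ref{SecWreath} proves Theorem \ref{main poly}. It uses the growth
process for random trees of Luczak and Winkler \cite{LW}. The idea of building
canonical paths by shrinking one random tree while growing another was used by
Caraceni and Stauffer \cite{CS} for Markov chains on trees and planar maps.
Here a tree can be modified only under the head, and the main additional step
is to move the head across the tree at polynomial cost (Lemma \ref{good}).

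Section \ref{SecCC} proves Theorem \ref{main sub} and can be read
independently of Section \ref{SecWreath}. The passage to lazy walks is carried
out in Section \ref{SecLazy}.

\section{Examples}\label{SecExamples}

\begin{example}
Let $G=H\wr Q$, where $H$ and $Q$ are finitely generated and $Q$ is infinite
and amenable. Let $K=\bigoplus_Q H$. The elements of $K_r$ are supported in a
ball of radius $Cr$ in $Q$. An element of $Q$ of length $O(r)$ moves this ball
off itself, and configurations with disjoint supports commute. Hence (CC)
holds with $\delta(r)\le Cr$, and $\Lambda_n$ is subexponential for every step
law. If $Q=\Z^d$, then $\Lambda_n\le\exp(Cn^{1/3})$.
\end{example}

\begin{example}\label{ExThompson}
Realize Thompson's group $F$ as the group of increasing piecewise linear
homeomorphisms of $\R$ that have finitely many breakpoints, all in
$\mathbb D=\Z[1/2]$, have slopes in $2^{\Z}$, and are integer translations
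near $-\infty$ and near $+\infty$. The group $F$ is finitely presented, it has
three orbits on $\mathbb D\times\mathbb D$, and the stabilizer of a point of
$\mathbb D$ is isomorphic to $F\times F$ (see \cite{BB,CFP}).

Let $H$ be finitely presented and put
\[
G=\Big(\bigoplus_{\mathbb D}H\Big)\rtimes F .
\]
Cornulier \cite{C} proved that a permutational wreath product of finitely
presented groups is finitely presented if the point stabilizers are finitely
generated and there are finitely many orbits of pairs. Thus $G$ is finitely
presented. It contains $H$, so it is non-amenable when $H=\mathbb F_2$.

Let $\pi:G\to\Z^2$ record the two translations at infinity. Given a step law,
choose an integer $a\ge1$ such that, for every $(\phi,u)\in S$, the
configuration $\phi$ is supported in $[-a,a]$, the map $u$ moves every point
by at most $a$, and $u$ is a translation on each component of
$\R\setminus[-a,a]$. A product of $r$ generators has the same properties with
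$ar$ in place of $a$. Hence, if $(\phi,u)\in K_r$, then both $\phi$ and $u$
are supported in $[-ar,ar]$. The translation by $2ar+1$ belongs to $F$, has
length at most $Cr$, and moves this interval off itself. Therefore (CC) holds
with $\delta(r)\le Cr$, and Theorem \ref{main sub}(b) applies.
\end{example}

\section{Preliminary estimates}\label{SecPrelim}

In this section $\mu$ is any step law on any group $G$, and $f:G\to\R$ is
arbitrary.

\begin{lemma}\label{time}
For $1\le m\le n$ we have $\cE_m(f)\le\kappa^{-(n-m)}\cE_n(f)$. Consequently,
for $0\le m\le n$,
\begin{equation}\label{cut}
\|f(X_n)-f(X_m)\|^2\le(n-m)^2\kappa^{-(n-m)}\cE_n(f).
\end{equation}
In particular, $\Lambda_n\le n^2\kappa^{-n}$.
\end{lemma}

\begin{proof}
Given the first $m$ steps, the event $s_{m+1}=s_m^{-1}$ has probability at
least $\kappa$. On this event the step $m+1$ traverses the same edge as the
step $m$. Hence $\cE_{m+1}(f)\ge\kappa\,\cE_m(f)$. The triangle inequality
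gives (\ref{cut}), and the case $m=0$ gives the last claim.
\end{proof}

\begin{lemma}\label{move}
Let $1\le R\le M\le n$ be integers. Let $Y,Y'$ be random elements of $G$ such
that $d(Y,Y')\le R$ almost surely and
\begin{equation}\label{dom}
\Pb(Y=g)\le A\sum_{m=n-M}^{n-R}\mu_m(g)\qquad\text{for all }g\in G .
\end{equation}
Then
\[
\|f(Y)-f(Y')\|^2\le AM^3\kappa^{-M}\cE_n(f).
\]
\end{lemma}

\begin{proof}
For $1\le i\le R$ set
\[
\Theta_i(g)=\sum_{a_1,\dots,a_i\in S}
|f(ga_1\cdots a_i)-f(ga_1\cdots a_{i-1})|^2 .
\]
The Cauchy--Schwarz inequality along a geodesic gives
$|f(Y)-f(Y')|^2\le R\sum_{i=1}^R\Theta_i(Y)$. If $n-M\le m\le n-R$, then, by
Lemma \ref{time},
\[
\sum_g\mu_m(g)\Theta_i(g)\le\kappa^{-i}\cE_{m+i}(f)
\le\kappa^{-(n-m)}\cE_n(f)\le\kappa^{-M}\cE_n(f).
\]
It remains to sum over $i$ and over the at most $M$ values of $m$.
\end{proof}

Note that nothing is assumed about the law of $Y'$. We shall also use the
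following elementary fact: if $Y$ and $Y'$ are independent, then
\begin{equation}\label{indep}
\Var f(Y)\le\|f(Y)-f(Y')\|^2 .
\end{equation}

\section{Estimate of the Poincar\'e constant on wreath products}
\label{SecWreath}

In this section $G=H\wr\Z$ and $\mu$ is given by (\ref{sws}). By Lemma
\ref{time} it suffices to prove the upper bound for $n\ge20$. We fix such an
$n$ and put $N=n-16$.

\subsection{Paths and profiles}

A \emph{path} $\gamma$ is a finite word in the letters $+$ and $-$, viewed as
a nearest neighbour trajectory in $\Z$ starting at $0$. We write $|\gamma|$
for its length and $\gamma\gamma'$ for the concatenation of words. The edge
$\{x-1,x\}$ is called \emph{edge $x$}. The \emph{profile} of $\gamma$ is the
sequence $c(\gamma)=(c_x(\gamma))_{x\in\Z}$, where $c_x(\gamma)$ is the number
of crossings of edge $x$ in either direction. The profile determines the
length. It also determines the endpoint $b(\gamma)$, because the edges crossed
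an odd number of times are exactly those between $0$ and $b(\gamma)$.

Let $\xi=(\xi_{x,j})_{x\in\Z,\,j\ge1}$ be independent elements of $H$ with law
$\eta$. Define
\[
\Pi(\gamma)=(\phi,b(\gamma)),\qquad
\phi(x)=\xi_{x,1}\xi_{x,2}\cdots\xi_{x,\ell_x},\qquad
\ell_x=c_x(\gamma)+c_{x+1}(\gamma).
\]
Thus, given $\xi$, the element $\Pi(\gamma)$ depends only on the profile of
$\gamma$. Appending a letter to $\gamma$ multiplies the lamps at the departure
site and at the arrival site by the first unused elements of their respective
sequences. Hence, if $\omega_1,\omega_2,\dots$ are independent uniform signs,
independent of $\xi$, then
\begin{equation}\label{walk}
X_k=\Pi(\omega_1\cdots\omega_k),\qquad k\ge0,
\end{equation}
is a realization of the random walk with step law $\mu$.

\begin{definition}
Two paths $\gamma,\gamma'$ are \emph{close} if
$\sum_x|c_x(\gamma)-c_x(\gamma')|\le2$ and some interval $[x,x+2]$, $x\in\Z$,
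contains both endpoints and all edges on which the profiles differ.

A random path $\Gamma$ is \emph{tame} if it is independent of $\xi$, its
length is non-random and belongs to $[N-3,N+2]$, and
\[
\Pb(\Gamma=\gamma)\le16\,n^8\,2^{-|\gamma|}\qquad\text{for all paths }\gamma .
\]
\end{definition}

If $\gamma$ and $\gamma'$ are close, then so are $\alpha\gamma$ and
$\alpha\gamma'$ for any path $\alpha$.

\begin{lemma}\label{tame}
\begin{enumerate}
\item[(a)] If $\gamma$ and $\gamma'$ are close, then
$d(\Pi(\gamma),\Pi(\gamma'))\le14$.
\item[(b)] If $\Gamma$ is tame and $Y'$ is a random element with
$d(\Pi(\Gamma),Y')\le14$, then
\[
\|f(\Pi(\Gamma))-f(Y')\|\le Cn^4\cE_n(f)^{1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The numbers $\ell_x$ of the two paths differ by at most $4$ in total, and
only at three consecutive sites, among which are both head positions. To pass
from $\Pi(\gamma)$ to $\Pi(\gamma')$, the head visits these sites and goes to
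$b(\gamma')$ in at most $6$ moves. On the way it multiplies lamps on the right
by at most $4$ elements of $T$. Since $t\in S$ and $a=(at)t^{-1}$ has length
at most $2$ for $a\in T$, the distance is at most $6+8$.

(b) Since $\Gamma$ is independent of $\xi$, (\ref{walk}) gives
\[
\Pb(\Pi(\Gamma)=g)=\sum_\gamma\Pb(\Gamma=\gamma)\,\Pb(\Pi(\gamma)=g)
\le16n^8\mu_{|\Gamma|}(g).
\]
As $n-19\le|\Gamma|\le n-14$, Lemma \ref{move} applies with $R=14$ and $M=19$.
\end{proof}

\subsection{Moving the endpoint of a Dyck path}

Denote by $w(c)$ the number of paths with profile $c$. The following formula
is classical (compare \cite{F}), and we include its short proof.

\begin{lemma}\label{count}
Let $0\le b\le h$. Let $c_1,\dots,c_h$ be positive integers that are odd for
$x\le b$ and even for $x>b$, and let $c_x=0$ for all other $x$. Put
$u_x=\lceil c_x/2\rceil$ and $v_x=\lfloor c_x/2\rfloor$. Then
\begin{equation}\label{formula}
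w(c)=\prod_{x=1}^{h}B(u_x,v_{x+1}),\qquad B(u,v)=\binom{u+v-1}{v}.
\end{equation}
\end{lemma}

\begin{proof}
The factor with $x=h$ equals $1$. For $h\le1$ there is exactly one path. Let
$h\ge2$. Deleting all crossings of edge $h$ leaves a path with profile
$(c_1,\dots,c_{h-1})$, which ends at $\min(b,h-1)$ and visits $h-1$ exactly
$u_{h-1}$ times. To recover the original path, one distributes $v_h$ round
trips along edge $h$ among these visits and, if $b=h$, appends a final letter
$+$. There are $B(u_{h-1},v_h)$ ways to do so, and the claim follows by
induction.
\end{proof}

A \emph{Dyck path of size $m$} is a path of length $2m$ that stays
non-negative and ends at $0$. The number of such paths is
\begin{equation}\label{catalan}
\mathrm{Cat}_m=\frac1{m+1}\binom{2m}{m}\ge\frac{4^m}{(m+1)^2}\ge\frac{4^m}{n^2}
\qquad(0\le m\le n/2).
\end{equation}
The profile of a Dyck path of height $h$ has the form $2z$, where
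$z_1,\dots,z_h\ge1$, all other $z_x$ vanish, and $\sum_xz_x=m$. We call $z$
its \emph{shape}.

To move the endpoint from $0$ to $b$, we must change the parity of the first
$b$ crossing numbers. In order to preserve the length, we alternately add and
remove a crossing. For an even integer $b\in[0,h]$, define two profiles
$c^+(z,b)$ and $c^-(z,b)$ by
\[
c^{\pm}_x(z,b)=
\begin{cases}
2z_x\pm(-1)^{x+1}&\text{if }1\le x\le b,\\
2z_x&\text{otherwise}.
\end{cases}
\]
By Lemma \ref{count}, both are profiles of paths of length $2m$ ending at $b$.
For either sign, the map $(z,b)\mapsto c^\pm(z,b)$ is injective.

\begin{definition}
A shape $z$ of height $h$ is \emph{good} if
\[
w(c^+(z,b))\ge n^{-4}\,w(2z)\qquad\text{for all even }b\in[0,h].
\]
\end{definition}

Only the profiles $c^+$ will be used in the construction. The profiles $c^-$
serve to show that most shapes are good.

\begin{lemma}\label{good}
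For $0\le m\le n/2$, a uniformly chosen Dyck path of size $m$ has a good shape
with probability at least $1-1/n$.
\end{lemma}

\begin{proof}
The condition for $b=0$ always holds, so let $b\ge2$ be even. We compare the
factors in (\ref{formula}) for $c^\pm(z,b)$ with the factors $B(z_x,z_{x+1})$
for $2z$. Note that
\[
\frac{B(u+1,v-1)}{B(u,v)}=\frac vu,\qquad
\frac{B(u+1,v)}{B(u,v)}=\frac{u+v}{u}\ge1 .
\]
For $c^+(z,b)$, the pair $(u_x,v_{x+1})$ equals $(z_x+1,z_{x+1}-1)$ for odd
$x<b$, and it equals $(z_x,z_{x+1})$ for all other $x\ge1$. For $c^-(z,b)$, it
equals $(z_x+1,z_{x+1}-1)$ for even $x<b$, it equals $(z_b+1,z_{b+1})$ for
$x=b$, and it equals $(z_x,z_{x+1})$ otherwise. Therefore the product of the
two ratios telescopes:
\begin{equation}\label{telescope}
\frac{w(c^+(z,b))}{w(2z)}\cdot\frac{w(c^-(z,b))}{w(2z)}
\ge\prod_{x=1}^{b-1}\frac{z_{x+1}}{z_x}=\frac{z_b}{z_1}\ge\frac1m .
\end{equation}
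If $z$ is not good, choose $b=b(z)$ for which the condition fails. Then
(\ref{telescope}) gives $w(2z)\le mn^{-4}\,w(c^-(z,b(z)))$. The profiles
$c^-(z,b(z))$ are distinct, and there are $4^m$ paths of length $2m$. Hence
\[
\sum_{z\text{ not good}}w(2z)\le mn^{-4}4^m .
\]
Dividing by $\mathrm{Cat}_m$ and using (\ref{catalan}) completes the proof.
\end{proof}

\subsection{Growing a Dyck path}

We use the following theorem.

\begin{theorem}[Luczak--Winkler \cite{LW}]\label{LW}
There is a random sequence $\emptyset=T_0\subset T_1\subset T_2\subset\cdots$
of subtrees of the infinite rooted binary tree such that, for $m\ge1$, $T_m$ is
uniformly distributed among the subtrees with $m$ vertices that contain the
root.
\end{theorem}

Binary trees with $m$ vertices correspond bijectively to Dyck paths of size
$m$. The empty tree gives the empty path, and a tree whose left and right
subtrees give $D'$ and $D''$ gives the word $(+)D'(-)D''$. Adding a vertex to
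the tree inserts the two letters $+-$ somewhere in the path. Thus Theorem
\ref{LW} provides uniformly distributed Dyck paths $D_0,D_1,\dots$ of sizes
$0,1,\dots$, such that the shape of $D_{m+1}$ is obtained from that of $D_m$
by increasing one coordinate by $1$.

We condition this sequence on the event that $D_m$ has a good shape for all
$m\le n/2$. By Lemma \ref{good}, this event has probability at least $1/2$.
From now on $(D_m)_{0\le m\le n/2}$ denotes the conditioned sequence. By
(\ref{catalan}),
\begin{equation}\label{Dm}
\Pb(D_m=\gamma)\le2n^2\,2^{-|\gamma|}\qquad\text{for all }\gamma .
\end{equation}

\begin{lemma}\label{link}
For each $m$ with $m+1\le n/2$ there is a sequence of $2n+2$ random paths,
starting with $D_m$ and ending with $D_{m+1}$, such that consecutive paths are
close, and each path $\Gamma$ of the sequence has non-random length $2m$ or
$2m+2$ and satisfies
\begin{equation}\label{linkbound}
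\Pb(\Gamma=\gamma)\le2n^6\,2^{-|\gamma|}\qquad\text{for all }\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $z,z'$ be the shapes of $D_m,D_{m+1}$, and let $y$ be the coordinate in
which they differ. Let $b^*$ be the largest even integer smaller than $y$. It
does not exceed the height of $D_m$. Put $b_i=\min(2i,b^*)$, so that $b_0=0$
and $b_n=b^*$, and consider the profiles
\[
c^+(z,b_0),\ \dots,\ c^+(z,b_n),\ \ c^+(z',b_n),\ \dots,\ c^+(z',b_0).
\]
The first and the last are realized by $D_m$ and $D_{m+1}$. For each of the
others we choose, using additional independent randomness, a uniformly
distributed path with that profile.

Replacing $b$ by $b+2$ changes the profile by $1$ on each of the edges $b+1$
and $b+2$. The middle transition adds $2$ on the edge $y\in\{b^*+1,b^*+2\}$
while the endpoint is at $b^*$. Hence consecutive paths are close.

For the first and the last path, (\ref{linkbound}) follows from (\ref{Dm}).
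Let $\Gamma$ be another path in the first half of the sequence, and let
$\gamma$ be one of its possible values. Then $c(\gamma)=c^+(\zeta,b)$ for a
unique pair $(\zeta,b)$, and $\zeta$ is good. The event $\Gamma=\gamma$ forces
$z=\zeta$. Therefore, by (\ref{Dm}),
\[
\Pb(\Gamma=\gamma)\le\frac{\Pb(z=\zeta)}{w(c^+(\zeta,b))}
\le2n^24^{-m}\frac{w(2\zeta)}{w(c^+(\zeta,b))}\le2n^64^{-m}.
\]
The second half is treated in the same way, with $m+1$ in place of $m$.
\end{proof}

We call the sequence of Lemma \ref{link} the \emph{link} from $D_m$ to
$D_{m+1}$. The sequence $(D_m)$ together with all its links is called a
\emph{growth scheme}.

\subsection{Transfer of a loop across an edge}

The next lemma replaces a loop based at one end of an edge by an independent
loop based at the other end.

\begin{lemma}\label{transfer}
Let $k,p\ge0$ satisfy $N-2\le k+2p\le N$, and let $q\in\{p,p+1\}$. Let
$\alpha$ be a uniformly distributed path of length $k$, let $\sigma$ be a
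random letter, and let $D,D'$ be two growth schemes. Assume that
$(\alpha,\sigma)$, $D$, $D'$ and $\xi$ are independent. Then there is a
sequence of tame random paths from $\alpha\sigma D_p$ to $\alpha D_q'$, with a
non-random number of terms not exceeding $Cn^2$, in which consecutive paths
are close.
\end{lemma}

\begin{proof}
Let $\bar\sigma$ be the letter opposite to $\sigma$, and put
\[
P_j=\alpha\,D_j'\,\sigma\,D_{p-j},\qquad0\le j\le p .
\]
Then $P_0=\alpha\sigma D_p$. For $j<p$ we pass from $P_j$ to $P_{j+1}$ as
follows.
\begin{enumerate}
\item[1.] Keep the prefix $\alpha D_j'\sigma$ and follow backwards the link
from $D_{p-j-1}$ to $D_{p-j}$. We arrive at $\alpha D_j'\sigma D_{p-j-1}$.
\item[2.] Pass to $\alpha\,\sigma D_{p-j-1}\bar\sigma\,D_j'$. Both Dyck paths
keep their base points, so the profile changes only by one more crossing of
the edge that joins the old and the new endpoint. The two paths are therefore
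close.
\item[3.] Keep the prefix $\alpha\sigma D_{p-j-1}\bar\sigma$ and follow the
link from $D_j'$ to $D_{j+1}'$.
\item[4.] Pass to $P_{j+1}$, which is close to the current path for the same
reason as in step 2.
\end{enumerate}
Finally, $P_p=\alpha D_p'\sigma$ is close to $\alpha D_p'$. If $q=p+1$, we
also follow the link from $D_p'$ to $D_{p+1}'$ with prefix $\alpha$. We have
used at most $2p+1$ links, hence at most $Cn^2$ paths.

All lengths are non-random and lie in $[k+2p-1,k+2p+2]\subset[N-3,N+2]$. Each
path is a concatenation of blocks of non-random lengths: the path $\alpha$, at
most two single letters, a path from one growth scheme satisfying
(\ref{linkbound}), and possibly a Dyck path from the other scheme satisfying
(\ref{Dm}). By independence, it takes any value $\gamma$ with probability at
most $4\cdot2n^6\cdot2n^2\cdot2^{-|\gamma|}$. Hence it is tame.
\end{proof}

\subsection{Proof of Theorem \ref{main poly}}

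\noindent\textbf{Step 1: Erasing the trajectory.}
Realize the walk as in (\ref{walk}). Let $D^0,\dots,D^N$ and $D^*$ be growth
schemes that are independent of each other and of $(\omega,\xi)$. Put
\[
m_k=\Big\lfloor\frac{N-k}{2}\Big\rfloor,\qquad
W_k=\omega_1\cdots\omega_k\,D^k_{m_k}\qquad(0\le k\le N).
\]
Then $\Pi(W_N)=X_N$. For $0\le k<N$, Lemma \ref{transfer} with
\[
\alpha=\omega_1\cdots\omega_k,\quad\sigma=\omega_{k+1},\quad
p=m_{k+1},\quad q=m_k
\]
joins $W_{k+1}$ to $W_k$. The same lemma with $k=0$, $\sigma=+$ and
$p=q=m_0$, read backwards, joins $W_0$ to $W^*=(+)D^*_{m_0}$. Altogether,
$W_N$ is joined to $W^*$ by at most $Cn^3$ tame paths, consecutive ones being
close.

The path $W^*$ leaves $0$ at its first step and then stays in $[1,\infty)$. It
ends at $1$, and the lamp of $\Pi(W^*)$ at $0$ is $\xi_{0,1}$. Let $Y^+$ be
obtained from $\Pi(W^*)$ by resetting this lamp to the identity. Then
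$d(\Pi(W^*),Y^+)\le4$. By Lemma \ref{tame}, by (\ref{cut}) with $m=N$, and by
the triangle inequality,
\begin{equation}\label{plus}
\|f(X_n)-f(Y^+)\|\le Cn^7\cE_n(f)^{1/2}.
\end{equation}
Moreover, $Y^+$ is a function of $D^*$ and of the variables $\xi_{x,j}$ with
$x\ge1$.

\smallskip
\noindent\textbf{Step 2: Forgetting the lamps.}
Tameness and closeness are invariant under the reflection of $\Z$. We may
therefore repeat Step 1 with the same $\omega$ and $\xi$, using the
reflections of new independent growth schemes and the letter $-$ in the last
transfer. This gives an element $Y^-$ that also satisfies (\ref{plus}). It is a
function of one of the new schemes and of the variables $\xi_{x,j}$ with
$x\le-1$. Hence $Y^+$ and $Y^-$ are independent. By (\ref{indep}),
\begin{align*}
\big(\Var f(X_n)\big)^{1/2}
&\le\|f(X_n)-f(Y^+)\|+\big(\Var f(Y^+)\big)^{1/2}\\
&\le\|f(X_n)-f(Y^+)\|+\|f(Y^+)-f(Y^-)\|\\
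&\le Cn^7\cE_n(f)^{1/2}.
\end{align*}
Thus $\Lambda_n(\mu)\le Cn^{14}$. The upper bound for
$(1-\theta)\delta_e+\theta\mu$ follows from Lemma \ref{lazy} below.

\smallskip
\noindent\textbf{Step 3: The lower bound.}
Let $f(\phi,b)=b$. For the step law $(1-\theta)\delta_e+\theta\mu$ with
$0<\theta\le1$, we have $\Var f(X_n)=\theta n$ and $\cE_n(f)=\theta$. Hence
$\Lambda_n\ge n$. \qed

\section{Estimate of the Poincar\'e constant under (CC)}\label{SecCC}

In a general group there are no profiles, and the head cannot be moved as in
Lemma \ref{good}. Instead, we confine the loops to a ball of the quotient $Q$.
Let $\mu$ be any step law on $G$, equip $Q$ with the word length given by
$\pi(S)$, and set
\begin{equation}\label{rho}
\rho_n(r)=\Pb\big(|\pi(X_j)|\le r\text{ for all }j\le n\big).
\end{equation}
This probability is positive for $r\ge1$.

\begin{proposition}\label{general}
If $K$ satisfies {\rm(CC)}, then, for all integers $n,r\ge1$,
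\[
\Lambda_n\le n^4\,\rho_n(r)^{-2}\exp\big(C(r+\delta(2r+3))\big),
\]
where $C$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
Choose $g$ of length $\delta(2r+3)$ such that $gK_{2r+3}g^{-1}$ commutes with
$K_{2r+3}$, and put $L=r+|g|+1$. If $n\le7L$, the claim follows from Lemma
\ref{time}. Assume that $N:=n-7L\ge1$.

\smallskip
\noindent\textbf{Step 1: Confined loops.}
For each $q\in Q$ with $|q|\le r$, choose $\tau(q)\in\pi^{-1}(q)$ of length at
most $r$, with $\tau(e)=e$. Let $(U_j)_{0\le j\le n}$ be the random walk
conditioned on the event in (\ref{rho}), and set
\[
V_j=U_j\,\tau(\pi(U_j))^{-1}.
\]
Then
\begin{equation}\label{incr}
V_0=e,\qquad V_j^{-1}V_{j+1}\in K_{2r+1},\qquad
\Pb(U_j=\cdot\,)\le\rho_n(r)^{-1}\mu_j .
\end{equation}
Let $(U^k,V^k)$, $0\le k\le N$, be independent copies of $(U,V)$, independent
of the walk $X$. Put $g_k=g$ for odd $k$ and $g_k=e$ for even $k$, and define
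\[
Z_k=X_k\,g_kV^k_{N-k}g_k^{-1}\qquad(0\le k\le N).
\]
Then $Z_N=X_N$, while $Z_0$ is independent of $X_n$.

\smallskip
\noindent\textbf{Step 2: Joining $Z_{k+1}$ to $Z_k$.}
Fix $k<N$ and put $l=N-k-1$, $a=s_{k+1}g_{k+1}$ and $b=g_k$. We claim that
\begin{equation}\label{commute}
aK_{2r+1}a^{-1}\text{ commutes with }bK_{2r+1}b^{-1}.
\end{equation}
Indeed, $sK_{2r+1}s^{-1}\subset K_{2r+3}$ for all $s\in S$. If $k$ is odd,
then $a=s_{k+1}$ and $b=g$, and (\ref{commute}) follows from the choice of
$g$. If $k$ is even, then $a=s_{k+1}g$ and $b=e$, and the same argument
applies after conjugating both sets by $s_{k+1}^{-1}$.

Define
\[
Y_{i,j}=X_k\,\big(aV^{k+1}_ia^{-1}\big)\big(bV^k_jb^{-1}\big).
\]
By (\ref{incr}) and (\ref{commute}), changing $i$ by one multiplies $Y_{i,j}$
\emph{on the right} by an element of $aK_{2r+1}a^{-1}$, whose length is at
most $2L+1$. Changing $j$ by one multiplies it on the right by an element of
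length at most $2L-1$. Also, $Y_{l,0}=Z_{k+1}s_{k+1}^{-1}$ and
$Y_{0,l+1}=Z_k$. Hence consecutive terms of the sequence
\begin{equation}\label{chain}
Z_{k+1},\ Y_{l,0},\ Y_{l-1,1},\ \dots,\ Y_{0,l},\ Z_k
\end{equation}
are at distance at most $4L$. Every consecutive pair contains a term $Y_{i,j}$
with $i+j=l$.

\smallskip
\noindent\textbf{Step 3: The law of $Y_{i,j}$.}
Let $i+j=l$. We can write
\[
Y_{i,j}=X_k\,y_1\,U^{k+1}_i\,y_2\,U^k_j\,y_3,
\]
where
\[
y_1=a,\qquad y_2=\tau(\pi(U_i^{k+1}))^{-1}a^{-1}b,\qquad
y_3=\tau(\pi(U^k_j))^{-1}b^{-1}.
\]
One of $g_k,g_{k+1}$ is the identity, so $|y_1|,|y_2|,|y_3|\le L$. Let $\beta$
be the indicator function of $\{y\in G:|y|\le L\}$. Summing over all possible
values of $y_1,y_2,y_3$ and using the independence of $X_k$, $U_i^{k+1}$ and
$U_j^k$, we obtain from (\ref{incr})
\[
\Pb(Y_{i,j}=\cdot\,)\le\rho_n(r)^{-2}\,
\mu_k*\beta*\mu_i*\beta*\mu_j*\beta .
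\]
Since $\beta\le\kappa^{-L}\sum_{m=0}^L\mu_m$ and $k+i+j=N-1$, this gives
\[
\Pb(Y_{i,j}=\cdot\,)\le\rho_n(r)^{-2}\kappa^{-3L}(L+1)^2
\sum_{m=N-1}^{N-1+3L}\mu_m .
\]
Thus (\ref{dom}) holds with $R=4L$, $M=7L+1$ and $A=\rho_n(r)^{-2}e^{CL}$.

\smallskip
\noindent\textbf{Step 4: Conclusion.}
The sequences (\ref{chain}) for $0\le k<N$ contain at most $n^2$ consecutive
pairs in total. Applying Lemma \ref{move} to each pair, and (\ref{cut}) with
$m=N$, we obtain
\[
\|f(X_n)-f(Z_0)\|\le n^2\rho_n(r)^{-1}e^{CL}\cE_n(f)^{1/2}.
\]
The proposition now follows from (\ref{indep}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main sub}]
(a) Let $\varepsilon>0$. By Kesten's theorem \cite{K}, the amenability of $Q$
gives an even integer $r\ge2$ with $\Pb(\pi(X_r)=e)\ge e^{-\varepsilon r}$. If
$\pi(X_j)=e$ at all multiples $j\le n$ of $r$, then $|\pi(X_j)|\le r$ for all
$j\le n$. Hence $\rho_n(r)\ge e^{-\varepsilon n}$. Proposition \ref{general},
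with this fixed $r$, gives $\limsup_n\frac1n\log\Lambda_n\le2\varepsilon$.

(b) The walk $\pi(X_j)$ on $\Z^d$ is centered, with bounded steps and
non-degenerate covariance. For some $c_0>0$, the word ball of radius $r$
contains the lattice points of the Euclidean ball of radius $2c_0r$. By the
invariance principle, for all large $r$ the following holds. From any point of
the Euclidean ball of radius $c_0r$, with probability at least $c$, the walk
stays for $r^2$ steps in the larger ball and ends in the smaller one. By the
Markov property, $\rho_n(r)\ge c^{\lceil n/r^2\rceil}$. Proposition
\ref{general} with $r=\lceil n^{1/3}\rceil$ proves the claim for large $n$,
and Lemma \ref{time} covers the remaining values.
\end{proof}

\section{Appendix: Lazy walks}\label{SecLazy}

\begin{lemma}\label{lazy}
Let $\mu$ be a step law such that $\Lambda_k(\mu)\le Ak^\alpha$ for all
$k\ge1$, where $\alpha\ge1$. Then, for $0<\theta<1$ and all $n\ge1$,
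\[
\Lambda_n\big((1-\theta)\delta_e+\theta\mu\big)\le(A+1)n^\alpha .
\]
\end{lemma}

\begin{proof}
Let $X$ be the walk with step law $\mu$. The lazy walk is $X_{J_n}$, where
$J_n$ is the sum of the first $n$ terms of a Bernoulli sequence with parameter
$\theta$, independent of $X$. Its energy at time $n$ is
\[
\cE_n'(f)=\theta\sum_{k=1}^n\Pb(J_{n-1}=k-1)\,\cE_k(f)
=\frac1n\sum_{k=1}^nk\,\Pb(J_n=k)\,\cE_k(f).
\]
By the hypothesis and the second expression,
\[
\E\Var\big(f(X_{J_n})\mid J_n\big)
\le A\sum_{k=1}^nk^\alpha\,\Pb(J_n=k)\,\cE_k(f)\le An^\alpha\cE_n'(f).
\]
Put $\psi(k)=\E f(X_k)$, so that $|\psi(k)-\psi(k-1)|^2\le\cE_k(f)$. By the
Efron--Stein inequality and the first expression,
\[
\Var\psi(J_n)\le n\theta(1-\theta)\,\E\,|\psi(J_{n-1}+1)-\psi(J_{n-1})|^2
\le n\,\cE_n'(f).
\]
The variance of $f(X_{J_n})$ is the sum of these two quantities.
\end{proof}

\begin{thebibliography}{99}

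\bibitem{BB} J. Belk and K. S. Brown, Forest diagrams for elements of
Thompson's group $F$, \emph{Internat. J. Algebra Comput.} \textbf{15} (2005),
815--850.

\bibitem{BK} I. Benjamini and G. Kozma, Nonamenable Liouville graphs,
arXiv:1010.3365.

\bibitem{CFP} J. W. Cannon, W. J. Floyd and W. R. Parry, Introductory notes on
Richard Thompson's groups, \emph{Enseign. Math.} \textbf{42} (1996), 215--256.

\bibitem{CS} A. Caraceni and A. Stauffer, Polynomial mixing time of edge flips
on quadrangulations, \emph{Probab. Theory Related Fields} \textbf{176} (2020),
35--76.

\bibitem{C} Y. de Cornulier, Finitely presented wreath products and double
coset decompositions, \emph{Geom. Dedicata} \textbf{122} (2006), 89--108.

\bibitem{DS} P. Diaconis and D. Stroock, Geometric bounds for eigenvalues of
Markov chains, \emph{Ann. Appl. Probab.} \textbf{1} (1991), 36--61.

\bibitem{F} P. Flajolet, Combinatorial aspects of continued fractions,
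\emph{Discrete Math.} \textbf{32} (1980), 125--161.

\bibitem{FL} F. Fournier-Facio and Y. Lodha, Second bounded cohomology of
groups acting on $1$-manifolds and applications to spectrum problems,
\emph{Adv. Math.} \textbf{428} (2023).

\bibitem{FvL} M. Fr\k{a}czyk and W. van Limbeek, Heat kernels are not uniform
expanders, arXiv:1905.13584.

\bibitem{K} H. Kesten, Full Banach mean values on countable groups,
\emph{Math. Scand.} \textbf{7} (1959), 146--156.

\bibitem{LP} D. A. Levin and Y. Peres, \emph{Markov Chains and Mixing Times},
second edition, Amer. Math. Soc., 2017.

\bibitem{LW} M. Luczak and P. Winkler, Building uniformly random subtrees,
\emph{Random Structures Algorithms} \textbf{24} (2004), 420--443.

\bibitem{S} A. Sinclair, Improved bounds for mixing rates of Markov chains and
multicommodity flow, \emph{Combin. Probab. Comput.} \textbf{1} (1992),
351--370.

\bibitem{W} C. Wang, S. Balasubramanian, Y. Han, E. Lake, X. Chen and
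Z.-C. Yang, Exponentially slow thermalization in 1D fragmented dynamics,
arXiv:2501.13930.

\end{thebibliography}

\end{document}
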